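# Scheduling with Communication Delays via Random Walks and Consensus

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $\mathsf P\mid\mathsf{prec},c\mid C_{\max}$, the problem of minimizing the makespan of $n$ precedence-constrained jobs on $m$ identical machines with communication delay $c$. Its approximability appears on the list of ten open problems of Schuurman and Woeginger. The best published ratio is the $O(\log c\cdot\log m)$ of Davies, Kulkarni, Rothvoss, Tarnawski and Zhang, which is of order $\log^2 n$ in the worst case.

We give a randomized polynomial-time $O(\log^{5/4}n)$-approximation. We also give an $O(\log c)$-approximation whose running time is $c^{O(c)}$ times a polynomial, and hence polynomial for every fixed delay. Both algorithms rest on a consensus lemma, which turns clusterings that usually keep each *pair* of dependent jobs together into a schedule, at the cost of one time interval per clustering.

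## 1 Introduction

An instance of $\mathsf P\mid\mathsf{prec},c\mid C_{\max}$ consists of $n$ jobs with lengths $p_j\in\mathbb N$, a partial order $\prec$, a number $m$ of identical machines, and a delay $c\in\mathbb N$. Each job runs without interruption on one machine. If $j\prec j'$, then $j'$ starts after $j$ ends, and at least $c$ time units later if the two use different machines. We minimize the time at which the last job ends. In the variant $\mathsf P\infty\mid\mathsf{prec},c\mid C_{\max}$ the number of machines is unlimited.

The model goes back to Rayward-Smith [RS87] and Papadimitriou and Yannakakis [PY90]. Spreading a computation over many machines saves processing time but creates waiting time, and the scheduler has to balance the two. Without delays, list scheduling is a 2-approximation [Gra66]. With delays its guarantee is $c+2$, and for three decades all known guarantees were linear in $c$. Schuurman and Woeginger [SW99] and later Bansal [Ban17] singled out the problem as a main open question in scheduling.

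Davies et al. [DKRTZ20] obtained the ratio $O(\log c\cdot\log m)$ by clustering a semimetric derived from a linear program. Their two logarithms have separate causes. One is lost in keeping a job together with all of its ancestors, and the other in repeating the clustering until all jobs have been served. We show that most of the first loss can be avoided.

### 1.1 Our Contributions

Our main result is a polynomial-time algorithm for all delays.

**Theorem 1.** *The problem $\mathsf P\mid\mathsf{prec},c\mid C_{\max}$ has a randomized algorithm with expected polynomial running time and approximation ratio*
$$O\big(\log n+\log^{1/2}\bar c\cdot\log^{3/4}n\big)\le O(\log^{5/4}n),\qquad \bar c=\min\{c,n\}.$$

When the running time may depend exponentially on the delay, a single logarithm suffices, and the dependence on $n$ and $m$ disappears.

**Theorem 2.** *For $c\ge2$, the problem $\mathsf P\mid\mathsf{prec},c\mid C_{\max}$ has a randomized $O(\log c)$-approximation algorithm whose expected running time is $c^{O(c)}$ times a polynomial in the input length.*

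The time in Theorem 2 is polynomial for every fixed $c$, and more generally for $c=O(\log n/\log\log n)$. The published ratios that we know of for fixed $c$ are linear in $c$ or grow with $m$ or $n$.

Both theorems allow arbitrary job lengths. Taking $m=n$ gives the same results for $\mathsf P\infty\mid\mathsf{prec},c\mid C_{\max}$, where [DKRTZ20] obtain $O(\log c\cdot\log n)$. For small $m$ their bound can be better than Theorem 1. We prove no matching lower bounds.

### 1.2 Our Techniques

We keep the outer framework of [DKRTZ20]. Time is divided into intervals of length $c$. A relaxation gives each job $a$ a fractional interval index $C_a$, together with a semimetric $d$ such that $d(a,b)\le C_b-C_a$ whenever $a\prec b$. Jobs whose indices lie in a window of width $\delta$ form a *batch*.

Davies et al. cluster a batch at random and run a job once it shares a cluster with all of its remaining ancestors in the batch. For this to be likely they take $\delta=\Theta(1/\log c)$. We use wider batches, by means of three ideas.

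**Consensus.** Suppose we have $k$ clusterings, and every dependent pair in a batch, along with the jobs between the two, stays together in most of them. It may still happen that no job ever shares a cluster with all its ancestors. We show that the batch can nevertheless be scheduled in $k$ intervals.

The proof uses a potential that measures how much the ancestors of a job have disagreed so far. It is essentially the squared radius of the smallest ball enclosing their vectors of cluster labels. Concavity forces dependent jobs with almost the same potential to choose the same cluster.

**Random walks.** It remains to find clusterings that are good for pairs. Fix a parameter $h$ and allow clusters of size $2^hc$. We find such clusterings for $\delta=\Theta(h/(h+\log c))$, or else a valid inequality that cuts off the fractional solution.

The reason is that a random walk stays in a cluster of an optimal schedule for $h/\delta$ steps with probability $2^{-O(h)}$. This idea comes from the work on small-set expansion of Arora, Barak and Steurer [ABS15] and Oveis Gharan and Trevisan [OT12]. We kill the walk in a way that also controls the jobs lying between its consecutive positions.

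**Zero sets.** The excess factor $2^h$ is removed by $O(h)$ cuts, obtained from the random zero sets of Arora, Lee and Naor [ALN08]. Each cut adds $O(\sqrt{\log n})$ to the ratio. We change the cuts only once every $\Theta(h)$ rounds of the consensus procedure. The two costs then add, and the ratio is
$$O\Big(\frac{\log n}{\delta}+h\sqrt{\log n}\Big).$$

Optimizing $h$ gives Theorem 1. For Theorem 2 we enumerate clusters instead of using walks and zero sets. This allows constant $\delta$, and the Lovász Local Lemma gives $k=O(\log c)$.

### 1.3 History of the Problem

**Approximation algorithms.** For unit jobs and $c=1$, the ratios $4/3$ on unlimited machines [MK97] and $7/3$ on $m$ machines [HM01] are classical. For unit jobs, unlimited machines and $c\ge2$, Giroudeau et al. [GKMP08] obtained $2(c+1)/3$. The first polylogarithmic ratios are due to [DKRTZ20] and, independently and for related machines, to Maiti et al. [MRS+20]. The clustering approach was extended to related machines and weighted completion times in [DKRTZ21].

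**Hardness.** Already for $c=1$ it is NP-hard to beat $7/6$ [HLV94]. If the delay may depend on the pair of jobs, superconstant lower bounds are known [DKR+22, GRT26]. Those reductions use more than one delay value.

**Duplication model.** If a job may be run on several machines, there is a 2-approximation for unlimited machines [PY90], and an asymptotic $O(\log c/\log\log c)$-approximation for unit jobs on $m$ machines [LR02]. Our schedules do not duplicate jobs.

## 2 Preliminaries

Logarithms are to base 2.

### 2.1 Round-or-Cut

Let $P$ be a polytope whose vertices are integer vectors of polynomial dimension and encoding length. A *cut* for a point is a linear inequality of polynomial encoding length that is valid for $P$ and violated by the point.

Suppose a procedure takes a rational point and either succeeds or returns a cut. Then polynomially many calls, and polynomial additional time, produce a success or prove that $P$ is empty. Indeed, given a separation oracle, the ellipsoid method finds a point of a nonempty $P$ [GLS88, Theorem 6.4.1], and such a point has no cut.

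### 2.2 Semimetrics of Negative Type

A semimetric $d$ has *negative type* if $d(x,z)=\|v_x-v_z\|^2$ for some vectors $v_x$. We use the following theorem, which builds on [ARV09, CGR08]. Its algorithmic form is also used in [CMM06].

**Theorem 3** ([ALN08, Theorem 3.1]). *There is a constant $p_0\in(0,1)$ such that the following holds with $\Lambda=O(\sqrt{\log N})$. Given a semimetric $d$ of negative type on $N\ge2$ points, one can sample in polynomial time a subset $Z$ such that*
$$\Pr\big[x\in Z\text{ and }d(z,Z)\ge1/\Lambda\big]\ge p_0\qquad\text{whenever }d(x,z)\ge1/2 .$$

If $Z$ is empty we set $d(\cdot,Z)=0$.

## 3 An Approximation for Unit Jobs and Intervals

Let $(J,\prec)$ be a partial order on $N$ unit jobs. For $a\preceq b$ write $[a,b]=\{x:a\preceq x\preceq b\}$. A set is *convex* if it contains $[a,b]$ whenever it contains $a$ and $b$.

A *layering* is a map $t:J\to\mathbb Z$ with $t(a)\le t(b)$ for all $a\prec b$. Its *tiles* are the connected components of the graph that joins comparable jobs with the same value of $t$. Every tile is convex. The *height* of $t$ is $\max t-\min t+1$, and its *width* is the size of its largest tile.

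A layering of width $c$ is a schedule in the $c$-intervals model of [DKRTZ20]: the value $t(a)$ is the interval of $a$, and each tile gets its own machine. This section proves the following.

**Theorem 4.** *Suppose $J$ has a layering of width at most $c$ and height at most $S$. In expected polynomial time one can find a layering of width at most $4c$ and height $O(\log N+\log^{1/2}c\cdot\log^{3/4}N)\cdot S$.*

We assume $c<N$, since otherwise a constant map will do. We also assume $S\le N$.

### 3.1 The Relaxation

Encode a layering $t$ by the vector $(C,y)$, where $C_a=t(a)$, and $y_{ab}$ is 1 if $a$ and $b$ share a tile and 0 otherwise. Let $P$ be the convex hull of these vectors over all layerings of width at most $c$ with values in $\{0,\dots,S-1\}$. Every point of $P$ satisfies the following constraints.

1. $0\le C_a\le S-1$, and $C_b\ge C_a+1-y_{ab}$ for $a\prec b$.
2. $y$ is symmetric, $0\le y_{ab}\le1$, $y_{aa}=1$, and $\sum_b y_{ab}\le c$.
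3. $y$ is positive semidefinite, and $d(a,b):=1-y_{ab}$ satisfies the triangle inequality.

If a point violates one of these constraints, a cut can be found in polynomial time. By Section 2.1, it therefore suffices to take a rational point $(C,y)$ that satisfies them and produce either a cut or the desired layering. Fix such a point. Then $d$ has negative type, and
$$|\{b:y_{ab}\ge\tau\}|\le c/\tau\qquad\text{for all }a\in J\text{ and }\tau>0. \tag{1}$$

We use the parameters
$$h=\max\{24,\lceil\log^{1/2}c\cdot\log^{1/4}N\rceil\},\qquad\theta=2^{-h},$$
$$T=2\cdot10^4\,\lceil h+\log c\rceil,\qquad\delta=\frac h{4T}.$$
Fix an integer $r$ with $h\le r=O(h)$ and $r\,4^h(1-p_0)^r\le2^{-h}$. Put
$$G=\lceil100\log N/h\rceil,\qquad k=Gr.$$
Then $100\log N\le k=O(\log N)$.

The *batches* are the sets $J_s=\{a:\lfloor C_a/\delta\rfloor=s\}$. They are convex, because $C$ is monotone. A *short pair* is a pair $a\prec b$ in one batch. It satisfies $C_b-C_a<\delta$.

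### 3.2 Scheduling a Single Batch of Jobs

A *labeling* $\ell$ assigns to each job $a$ a set of jobs $\ell(a)$, called its *label*. It *serves* a pair $a\preceq b$ if
$$\ell(a)=\ell(b)\supseteq[a,b].$$
The next lemma holds for every $k$ and does not involve the relaxation.

**Lemma 5 (Consensus).** *Let $B\subseteq J$ be convex and let $\ell_1,\dots,\ell_k$ be labelings. Suppose that for every pair $a\preceq b$ in $B$, fewer than $k/6$ of the labelings fail to serve it. In polynomial time one can find a layering $t:B\to\{1,\dots,k\}$ such that each tile with value $i$ is contained in a label of $\ell_i$.*

For $x\in B$, a probability distribution $p$ on $\{a\in B:a\preceq x\}$, and a set $L$, define
$$q_i(x,p,L)=p\big(\{a:\ell_i(a)=L\supseteq[a,x]\}\big),$$
$$f_i(x,p)=1-\sum_Lq_i(x,p,L)^2,\qquad F_i(x,p)=\sum_{j\le i}f_j(x,p).$$
Thus $f_i$ is small when most of the ancestors of $x$, weighted by $p$, have the same label and that label reaches up to $x$.

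> **Scheduling a Single Batch**
>
> 1. For all $x\in B$ and $0\le i\le k$, compute $\Phi_i(x)=\max_pF_i(x,p)$.
> 2. Set $t(x)=\min\{i\ge1:\Phi_i(x)<i/3\}$.

*Proof of Lemma 5.* The functions $f_i$ have two properties.

- **Concavity.** Each $q_i$ is linear in $p$, so $f_i(x,\cdot)$ is a concave quadratic. In particular, Step 1 takes polynomial time [KTK80].
- **Monotonicity.** Let $x\preceq x'$. A distribution $p$ that is allowed for $x$ is allowed for $x'$. Since $[a,x]\subseteq[a,x']$, we have $f_i(x,p)\le f_i(x',p)$.

We first show that $t(x)\le k$. Let $\mu_i$ be the probability, for $a$ drawn from $p$, that $\ell_i$ serves $(a,x)$. Then $q_i(x,p,\ell_i(x))\ge\mu_i$, so
$$f_i(x,p)\le1-\mu_i^2\le2(1-\mu_i).$$
Summing over $i$ and using the hypothesis gives $\Phi_k(x)<k/3$.

By monotonicity, $\Phi_i(x)\le\Phi_i(x')$ whenever $x\preceq x'$. Hence $t$ is a layering.

Now fix $i$. For each $x$ with $t(x)=i$, let $p_x$ maximize $F_{i-1}(x,\cdot)$. By the definition of $t$,
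$$F_{i-1}(x,p_x)\ge(i-1)/3\qquad\text{and}\qquad\Phi_i(x)<i/3 .$$
Let $x\preceq x'$ both have value $i$, and put $p=(p_x+p_{x'})/2$. Monotonicity and concavity give $F_{i-1}(x',p)\ge(i-1)/3$. Since $F_i(x',p)<i/3$, it follows that $f_i(x',p)<1/3$. The numbers $q_i(x',p,L)$ sum to at most 1, so
$$q_i(x',p,L)>2/3\quad\text{for some }L. \tag{2}$$

Apply (2) with $x'=x$. We obtain a label $L_x$ that contains $x$ and is carried by more than $2/3$ of the mass of $p_x$.

For general $x\preceq x'$, the label $L$ in (2) is carried by more than $1/3$ of the mass of $p_x$, and likewise of $p_{x'}$. Hence $L_x=L=L_{x'}$. So $L_x$ is the same for all jobs of a tile, and it contains that tile. ∎

### 3.3 Labelings from Random Walks

For a job $z$ let $B_z=\{x:y_{xz}\ge\theta\}$. Then $z\in B_z$. By (1) we have $|B_z|\le c/\theta$, and by symmetry each job lies in at most $c/\theta$ of these sets.

**Lemma 6.** *In polynomial time one can find a cut, or labelings $\ell_1,\dots,\ell_k$ such that*

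- *every label is one of the sets $B_z$, and $a\in\ell_i(a)$ for all $a$ and $i$;*
- *for every short pair, at most $k/12$ of the labelings fail to serve it.*

We build the labelings one cluster at a time. Regard the short pairs as undirected edges with rational weights $w_{ab}\ge0$. Let $\deg(x)$ be the weighted degree of $x$, and let $\operatorname{vol}(X)=\sum_{x\in X}\deg(x)$. A short pair $a\prec b$ is *usable for $z$* if $[a,b]\subseteq B_z$.

**Lemma 7.** *Given weights that are not all zero, one can find in polynomial time a cut, or a job $z$ and a set $X\subseteq B_z$ with $\operatorname{vol}(X)>0$ such that the pairs inside $X$ that are usable for $z$ have total weight at least $\frac{49}{100}\operatorname{vol}(X)$.*

*Proof.* All matrices below are indexed by the jobs of positive degree. Let $D$ be the diagonal matrix of degrees. Let $W_z$ be the weighted adjacency matrix of the pairs usable for $z$. Put $\lambda=10^{-4}$. For each $z$ of positive degree, test whether $(1-\lambda)D-W_z$ is positive semidefinite.

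**Case 1: the test fails for some $z$.** We obtain a vector $g$ with $g^\top W_zg>(1-\lambda)V$, where $V=g^\top Dg$. Taking absolute values and setting $g$ to zero outside $B_z$ preserves this inequality. So assume that $g\ge0$ is supported on $B_z$.

In the following sums, $ab$ ranges over the pairs usable for $z$. We have
$$(1-\lambda)V\le2\sum w_{ab}\,g_ag_b\le\sum w_{ab}(g_a^2+g_b^2)\le V.$$
Therefore $\sum w_{ab}(g_a-g_b)^2\le\lambda V$ and $\sum w_{ab}(g_a+g_b)^2\le2V$. By Cauchy–Schwarz,
$$\begin{aligned}2\sum w_{ab}\min\{g_a^2,g_b^2\}&=\sum w_{ab}(g_a^2+g_b^2)-\sum w_{ab}|g_a^2-g_b^2|\\&\ge(1-\lambda-\sqrt{2\lambda})V\ \ge\ \tfrac{49}{50}V.\end{aligned}$$

Let $X_\tau=\{x:g_x^2>\tau\}$. The left side is the integral over $\tau>0$ of twice the usable weight inside $X_\tau$. Also $V=\int_0^\infty\operatorname{vol}(X_\tau)\,d\tau$. So one of the sets $X_\tau$ is as required.

**Case 2: the test succeeds for every $z$.** We construct a cut. Consider the $T$-step random walk on the weighted graph whose start $z$ is drawn from $\pi=\deg/\operatorname{vol}(J)$. Say that the walk *survives* if every pair it traverses is usable for $z$.

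The matrix $D^{-1/2}W_zD^{-1/2}$ is symmetric and nonnegative, and its largest eigenvalue is at most $1-\lambda$. So its norm is at most $1-\lambda$. It vanishes outside $B_z\times B_z$. The probability of surviving from $z$ is therefore
$$e_z^\top(D^{-1}W_z)^T\mathbf 1_{B_z}\le(1-\lambda)^T\sqrt{\pi(B_z)/\pi(z)}.$$
Averaging over $z$ and applying Cauchy–Schwarz,
$$\Pr[\text{survival}]\le(1-\lambda)^T\Big(\sum_z\pi(B_z)\Big)^{1/2}\le\frac{\theta^2}{c^2}\sqrt{\frac c\theta}\le\theta. \tag{3}$$

For every $z$ and every short pair $a\prec b$ that is not usable for $z$, fix a *witness* in $[a,b]\setminus B_z$. Let $\alpha_{zx}$ be the probability that the walk starts at $z$, does not survive, and has $x$ as the witness of the first unusable pair it traverses. These numbers can be computed by matrix multiplication, and they sum to at most 1.

Define the affine functions
$$\beta(C')=\frac{\sum w_{ab}(C'_b-C'_a)}{\sum w_{ab}},\qquad\psi(\beta)=(1-\delta)^T-T(1-\delta)^{T-1}(\beta-\delta),$$
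where the sums run over all short pairs $a\prec b$. The function $\psi$ is the tangent to $(1-\beta)^T$ at $\delta$. It is decreasing, and it lies below $(1-\beta)^T$. We claim that every $(C',y')\in P$ satisfies
$$\theta+\sum_{z,x}\alpha_{zx}\,y'_{zx}\ \ge\ \psi(\beta(C')). \tag{4}$$

It suffices to check this when $(C',y')$ encodes a layering. Let $\beta^*$ be the fraction of the weight on pairs whose ends lie in different tiles. Such a pair has $C'_b-C'_a\ge1$, so $\beta^*\le\beta(C')$.

Let $W^*$ be the weighted adjacency matrix of the other pairs. Put $M=D^{-1/2}W^*D^{-1/2}$, and let $u$ be the unit vector with entries $\sqrt{\pi(x)}$. The walk stays in its initial tile with probability $u^\top M^Tu$. Since $T$ is even, Jensen's inequality applied to the eigenvalues of $M$ gives
$$u^\top M^Tu\ge(u^\top Mu)^T=(1-\beta^*)^T\ge\psi(\beta^*)\ge\psi(\beta(C')).$$

Consider a walk that stays in its initial tile and does not survive. Both ends of its first unusable pair lie in the tile. Tiles are convex, so the witness $x$ lies there too, and $y'_{zx}=1$. The probability of staying in the tile is thus at most $\Pr[\text{survival}]+\sum\alpha_{zx}y'_{zx}$. Together with (3), this proves (4).

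Finally, evaluate (4) at our point $(C,y)$. If $\alpha_{zx}>0$, then $x\notin B_z$ and so $y_{zx}<\theta$. Hence the left side is at most $2\theta$. Since $\beta(C)\le\delta$, the right side is at least
$$(1-\delta)^T\ge4^{-\delta T}=2^{-h/2}>2\theta.$$
So (4) is a cut. ∎

*Proof of Lemma 6.* If Lemma 7 ever returns a cut, we stop and return it.

Given positive weights on the short pairs, construct one labeling as follows. Apply Lemma 7, give the label $B_z$ to the jobs of $X$, and delete $X$ together with all pairs that meet it. Repeat while some pair remains. Each remaining job $a$ then gets the label $B_a$.

In one iteration, the usable pairs inside $X$ are served. They account for at least $\frac{49}{50}\operatorname{vol}(X)$ of the volume of $X$, so the other deleted pairs weigh at most $\operatorname{vol}(X)/50$. The volumes of the successive sets $X$ sum to at most twice the total weight. Thus the labeling fails on at most $1/25$ of the weight.

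Start with all weights equal to 1 and construct $k$ labelings in turn. After each one, double the weights of the pairs it fails to serve. The final total weight is at most $N^2(26/25)^k$. So the number of failures on any one pair is at most
$$2\log N+k\log\tfrac{26}{25}\le k/12.\qquad∎$$

### 3.4 Reducing the Size of the Labels

The labels from Lemma 6 can be $2^h$ times too large. Divide the indices $1,\dots,k$ into $G$ consecutive *groups* of $r$ indices each. For each group, independently sample $r$ sets $Z_1,\dots,Z_r$ from Theorem 3. The *signature* of a job $x$ in that group is the list of $2r$ integers
$$\big\lfloor\Lambda(C_x+d(x,Z_j))\big\rfloor,\quad\big\lfloor\Lambda(C_x-d(x,Z_j))\big\rfloor\qquad(j=1,\dots,r).$$

Signatures have three properties.

- **(a)** If $a\prec b$, each entry for $a$ is at most the corresponding entry for $b$. This holds because $|d(a,Z_j)-d(b,Z_j)|\le d(a,b)\le C_b-C_a$.
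- **(b)** The sum of the entries for $x$ lies in $(2r\Lambda C_x-2r,\ 2r\Lambda C_x]$.
- **(c)** If $d(x,x')\ge1/2$, then $x$ and $x'$ have the same signature with probability at most $(1-p_0)^r$. Indeed, if both entries belonging to $Z_j$ agree, subtraction gives $|d(x,Z_j)-d(x',Z_j)|<1/\Lambda$.

A label of $\ell_i$ is *spoiled* if more than $4c$ of its jobs have the same signature in the group of $i$.

**Lemma 8.** *With probability at least $1/2$, every job $a$ has fewer than $k/12$ indices $i$ for which $\ell_i(a)$ is spoiled.*

*Proof.* By (1), each job is at distance less than $1/2$ from at most $2c$ jobs. So a spoiled label contains at least $8c^2$ ordered pairs that are at distance at least $1/2$ and have the same signature.

A label has at most $2^hc$ jobs. By (c), the expected number of such pairs in it is at most $4^hc^2(1-p_0)^r$. By Markov's inequality, it is spoiled with probability at most $4^h(1-p_0)^r$.

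Fix $a$, and call a group *bad* if one of the $r$ labels of $a$ in that group is spoiled. By the choice of $r$, a group is bad with probability at most $2^{-h}$, independently of the other groups. The probability of at least $G/12$ bad groups is at most
$$2^G\,2^{-hG/12}\le2^{-hG/24}\le N^{-4}.$$
A union bound over $a$ finishes the proof. ∎

### 3.5 The Complete Algorithm

> **Rounding a Point $(C,y)$**
>
> 1. Apply Lemma 6. If it returns a cut, return that cut.
> 2. Sample signatures until the event of Lemma 8 holds. Replace every spoiled label by the empty set.
> 3. Apply Lemma 5 to each batch. For $x\in J_s$ with resulting value $t_0(x)$, put $i(x)=ks+t_0(x)$ and $\gamma(x)=\lceil i(x)/r\rceil$.
> 4. Let $\rho(x)$ be the sum of the entries of the signature of $x$ in the group of $t_0(x)$. Return
> $$t(x)=i(x)+2r\,\gamma(x)+\rho(x).$$

*Proof of Theorem 4.* After Step 2, each pair $a\preceq b$ in a batch is unserved fewer than $k/12+k/12$ times. So Lemma 5 applies.

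Let $a\prec b$. Then $i(a)\le i(b)$ and $\gamma(a)\le\gamma(b)$. There are two cases.

- If $\gamma(a)<\gamma(b)$, then (b) gives $\rho(b)>\rho(a)-2r$. Hence $t(a)<t(b)$.
- If $\gamma(a)=\gamma(b)$, the two jobs use the same group, and (a) gives $t(a)\le t(b)$. Equality holds only if $i(a)=i(b)$ and the two signatures agree.

Thus $t$ is a layering. Each of its tiles lies within a tile of $t_0$, and hence within a label that is not spoiled. All jobs of the tile have the same signature in the group of that label. So the width is at most $4c$.

For the height, note that $1\le i(x)\le kS/\delta$ and $2r\gamma(x)\le2i(x)+2r$, while $-2r<\rho(x)\le2r\Lambda S$. The height is therefore
$$O\Big(\frac k\delta+r\Lambda\Big)S=O\Big(\log N+\frac{\log N\cdot\log c}{h}+h\sqrt{\log N}\Big)S.$$
Our choice of $h$ gives the stated bound. ∎

## 4 Reductions

We now pass to arbitrary job lengths and $m$ machines. The argument is essentially that of [DKRTZ20, Section 4]. We include it because their statement concerns algorithms that round their particular LP.

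We use their analysis of Graham's list scheduling. With delay $c$, it returns a schedule of makespan at most
$$\frac1m\sum_jp_j+\max_{\text{chains }Q}\Big(\sum_{j\in Q}p_j+c(|Q|-1)\Big). \tag{5}$$

**Lemma 9.** *Suppose an algorithm finds a layering of width at most $4c'$ and height at most $\alpha S$ whenever there is one of width at most $c'$ and height at most $S$. Then $\mathsf P\mid\mathsf{prec},c\mid C_{\max}$ has an $O(\alpha)$-approximation. It calls the algorithm polynomially many times, with at most $n^2$ jobs and $c'\le c$.*

*Proof.* We compute two schedules and return the better one.

The first treats each connected component of the precedence relation as a single job and list-schedules the components. If $\mathrm{OPT}\le c$, an optimal schedule also keeps each component on one machine, so this is a 2-approximation. From now on assume $\mathrm{OPT}>c$.

**Scaling.** Let $u=\lceil\max_jp_j/n\rceil$. Put $p'_j=\lceil p_j/u\rceil\le n$ and $c'=\lceil c/u\rceil$. Keeping the optimal assignment and order of the jobs shows that the new optimum satisfies $\mathrm{OPT}'\le\mathrm{OPT}/u+2n$.

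If $u=1$, nothing has changed. If $u\ge2$, then $n\le2\,\mathrm{OPT}/u$. In both cases $\mathrm{OPT}'+c'=O(\mathrm{OPT}/u)$. A schedule for the new instance, stretched by the factor $u$, is feasible for the old one. So it suffices to achieve makespan $O(\alpha)(\mathrm{OPT}'+c')$.

**Splitting.** Replace each job $j$ by a chain of $p'_j$ unit pieces. In an optimal schedule, give a piece that starts at time $\sigma$ the value $\lfloor\sigma/c'\rfloor$. Comparable pieces with the same value run on the same machine. So this is a layering of width at most $c'$ and height at most $\lceil\mathrm{OPT}'/c'\rceil$.

By trying all values of $S$, we find a layering of width at most $4c'$ and height $R\le\alpha\lceil\mathrm{OPT}'/c'\rceil$.

**Merging.** For each tile, combine into one *block* the jobs all of whose pieces lie in that tile. Every other job is a block by itself. Let $t^-(A)$ and $t^+(A)$ be the smallest and largest value of a piece of block $A$. The length of $A$ is at most $4c'(t^+(A)-t^-(A)+1)$.

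If a job of $A$ precedes a job of another block $A'$, then $t^+(A)\le t^-(A')$. In case of equality, the two blocks meet a common tile, so at least one of them has $t^-<t^+$. Either way, $t^-+t^+$ strictly increases from $A$ to $A'$.

The induced order on blocks is therefore acyclic. A chain has at most $2R$ blocks, and its total length is at most $4c'(R+2R)$. List-schedule the blocks, running each in a topological order. By (5), the makespan is at most
$$\mathrm{OPT}'+14c'R=O(\alpha)(\mathrm{OPT}'+c').\qquad∎$$

*Proof of Theorem 1.* Combine Theorem 4 with Lemma 9. In every nontrivial call we have $c'<N\le n^2$, so $\log c'\le2\log\bar c$. ∎

## 5 A Logarithmic Ratio for Small Delays

Theorem 2 follows from Lemma 9 and the next result.

**Theorem 10.** *Suppose $J$ has a layering of width at most $c$ and height at most $S$. In expected time $c^{O(c)}\operatorname{poly}(N)$ one can find a layering of width at most $c$ and height $O(\log(2c))\cdot S$.*

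We use two standard tools.

- **Beck–Fiala rounding** [BF81]. Let $A$ be a 0/1 matrix with at most $s$ ones in each column, and let $z$ be a rational vector. In polynomial time one can round each entry of $z$ up or down so that each entry of $Az$ changes by at most $s$.
- **The algorithmic Local Lemma** [MT10]. Consider events determined by independent random variables. Suppose each has probability at most $p$ and shares variables with at most $\Delta$ others, where $ep(\Delta+1)\le1$. Resampling finds an outcome that avoids all the events, and the expected number of resamplings is at most their number.

### 5.1 The Linear Program

Take a point $(C,y)$ as in Section 3.1, and define batches and short pairs with $\delta=1/100$. Let $\Gamma$ be the graph of short pairs. Every edge has $y_{ab}\ge1/2$, so by (1) the graph has maximum degree at most $2c$.

Let $\mathcal X$ be the family of convex sets of at most $c$ jobs that are connected in $\Gamma$. The degree bound allows us to list $\mathcal X$ in time $c^{O(c)}\operatorname{poly}(N)$. Consider the linear program
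$$\begin{aligned}\max\ \mu\quad\text{subject to}\quad&\textstyle\sum_{X\ni a}z_X=1&&\text{for all }a\in J,\\&\textstyle\sum_{X\ni a,b}z_X\ge\mu&&\text{for all short pairs }a\prec b,\\&z_X\ge0&&\text{for all }X\in\mathcal X.\end{aligned}$$
It is feasible because $\mathcal X$ contains the singletons. If there are no short pairs, the batch index is already a layering of width 1, and we return it.

**Lemma 11.** *If the optimum $\mu^*$ is less than $1-\delta$, we can find a cut.*

*Proof.* A basic optimal dual solution gives weights $w_{ab}\ge0$ of polynomial encoding length that sum to 1. By duality, every partition of $J$ into members of $\mathcal X$ keeps together pairs of total weight at most $\mu^*$.

Take a layering of width at most $c$, and split each tile into its connected components in $\Gamma$. Each component lies in one batch. It is convex: a job between two of its members lies in the same tile and the same batch, and is adjacent to both. So the components form a partition into members of $\mathcal X$.

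This partition separates a short pair only if its ends lie in different tiles. Hence
$$\sum w_{ab}(C'_b-C'_a)\ge1-\mu^*$$
is valid for $P$. At our point the left side is less than $\delta$, and $\delta<1-\mu^*$. ∎

### 5.2 The Rounding Algorithm

*Proof of Theorem 10.* By Section 2.1 and Lemma 11, we may assume that we have a solution $z$ with $\mu\ge99/100$.

Each $X\in\mathcal X$ contains at most $c+\binom c2\le c^2$ jobs and short pairs in total. Apply Beck–Fiala rounding to $100c^2z$. The result is a multiset $\mathcal Y$ of members of $\mathcal X$ in which

- every job lies in at least $99c^2$ and at most $101c^2$ members;
- every short pair lies in at least $98c^2$ members.

We sample labelings in the manner of Kleinberg and Tardos [KT02]. Give the members of $\mathcal Y$ independent uniform priorities, and label each job by the first member that contains it.

The members are convex. So a short pair is served whenever the first member that meets it contains both of its jobs. This has probability at least
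$$\frac{98}{2\cdot101-98}>0.94 .$$

Sample $k=\lceil50\ln(405e\,c^4)\rceil$ labelings independently. By Hoeffding's inequality, a given short pair is unserved at least $k/6$ times with probability at most
$$\exp\big(-2(\tfrac16-0.06)^2k\big)\le e^{-k/50}.$$
This event depends on the priorities of at most $202c^2$ members, and each member meets at most $2c^2$ short pairs. So it shares variables with at most $404c^4$ other events. The Local Lemma gives labelings for which none of the events occurs.

Pairs $(a,a)$ are always served, so Lemma 5 applies to every batch. It yields a layering of each batch with at most $k$ values, and each tile lies in a label and so has at most $c$ jobs. Placing the at most $100S$ batches one after another proves the theorem. ∎

## Discussion and Open Problems

Lemma 5 reduces scheduling with a uniform delay to finding clusterings that are good for individual pairs. With exhaustive search for clusters, this gives the ratio $O(\log c)$. We did not reach that ratio in polynomial time for all $c$. The extra factor $\log^{1/4}n$ in Theorem 1 arises where the random-walk argument meets the zero sets, at clusters of size about $c\cdot2^{\log^{3/4}n}$. Removing it is the main question left by this work.

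A smaller question is whether $\log^{5/4}n$ can be replaced by $\log^{5/4}c$. The analysis of the walk already depends only on $c$ and $h$. What is missing is a version of Theorem 3 with parameter $O(\sqrt{\log c})$ and enough independence for the Local Lemma.
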